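\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tw}{\tilde w}
\newcommand{\tx}{\tilde x}
\title{Optimal Hoeffding and Bernstein inequalities for weighted sums of exchangeable random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine, for every $N$, the best constant in Hoeffding's moment generating function bound for weighted sums of $N$ bounded exchangeable random variables. It is $N/(N-1)$ for even $N$ and $2/\big((N-1)\log\frac{N+1}{N-1}\big)$ for odd $N$. For $N\geq30$, we show that the tail bound needs no inflation at all. We also prove Bennett and Bernstein inequalities with the exact variance and the scale constant of the i.i.d.\ case.
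\end{abstract}

\section{Introduction}

Let $X_1,\dots,X_N\in[-1,1]$ be exchangeable, with average $\bar X$, where $N\geq2$. For $n\leq N$ and deterministic weights $w_1,\dots,w_n$, we study
\[S=w_1(X_1-\bar X)+\dots+w_n(X_n-\bar X).\]
\citet{barber} proved that $S$ obeys the classical Hoeffding and Bernstein inequalities up to corrections of order $(\log N)/N$, and asked whether those corrections are necessary. For Hoeffding's bound on the moment generating function (MGF), \citet{leekim} lowered the inflation factor to $1+\frac{3}{2N}+O(N^{-2})$ and showed that it must be at least $1+\frac1N$. They left open both the optimal factor and any improvement of the Bernstein bound.

\begin{quote}
\textbf{Main aims:} For weights of arbitrary signs, we want to
\begin{itemize}
\item[(a)] find the optimal factor in the Hoeffding MGF bound for every $N$;
\item[(b)] decide whether the Hoeffding tail bound needs such a factor; and
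\item[(c)] prove a Bernstein bound whose only correction is the one forced by the variance of $S$.
\end{itemize}
\end{quote}
We achieve (a) and (c) for all $N$. For (b), we show that no factor is needed when $N\geq30$ and that one is needed when $N\leq6$. The cases in between remain open.

\paragraph{Notation.} We pad $w$ with zeros, so that $w\in\R^N$. For $x\in\R^N$, let $\bar x$ be its average, $\tx=x-\bar x\one$ and $\sigma_x^2=\|\tx\|_2^2/N$. Let $x_{-j}$ be $x$ with coordinate $j$ deleted. Thus $S=\langle\tw,X\rangle$ and $\|\tw\|_2\leq\|w\|_2$. Throughout,
\[r=\frac N{N-1},\qquad \phi(u)=e^u-1-u,\qquad \theta(\alpha)=\frac{\alpha}{\operatorname{artanh}\alpha}\quad(\theta(0)=1).\]
The function $\theta$ is even, and it decreases on $[0,1)$.

\section{Background}

\subsection{Known bounds}
Let $\epsilon_N=(H_N-1)/(N-H_N)$, where $H_N$ is the $N$th harmonic number. Consider the inequality
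\begin{equation}\label{eq:mgf}
\E e^{\lambda S}\leq\exp\left\{\tfrac{\lambda^2}2\,C\,\|\tw\|_2^2\right\}\quad\text{for all }\lambda\in\R.
\end{equation}
The proof in \citet{barber} gives \eqref{eq:mgf} with $C=1+\epsilon_N$. \citet{leekim} obtain it with
\[C=\Gamma_N=\max_{1\leq j\leq N/2}\frac{N(N-j)}j\sum_{l=N-j}^{N-1}\frac1{l^2}=1+\frac3{2N}+O(N^{-2}).\]
Barber's Bernstein inequality says that, with probability at least $1-\delta$,
\begin{equation}\label{eq:oldbern}
S\leq\|w\|_2\sqrt{2(1+\epsilon_N)(\sigma_X^2+4\epsilon_N)\log(1/\delta)}+\tfrac23(1+\epsilon_N)\|w\|_\infty\log(1/\delta).
\end{equation}

\subsection{How small can the corrections be?}
Given the multiset of its values, $X$ is a uniformly random arrangement of those values. Conditionally on this multiset, $S$ has mean zero and variance
\begin{equation}\label{eq:var}
r\,\sigma_X^2\,\|\tw\|_2^2 .
\end{equation}
This is the first obstruction. \citet{leekim} use it to show that $C\geq N/(N-1)$ for even $N$ and $C\geq(N+1)/N$ for odd $N$.

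Skewness gives a second obstruction. For $p\in(0,1)$ and $q=1-p$, let $\ell_p(t)=\log(qe^{-pt}+pe^{qt})$ be the log-MGF of a centered Bernoulli variable. The Kearns--Saul inequality \citep{ks,bk} states that
\begin{equation}\label{eq:ks}
\ell_p(t)\leq\theta(q-p)\,t^2/8\quad\text{for all }t\in\R.
\end{equation}
The constant is sharp. Equality holds at $t=2\log(q/p)$, and for $p=1/2$ the ratio of the two sides tends to $1$ as $t\to0$.

\begin{example}\label{ex:one}
Let $X$ be uniform over the vectors in $\{\pm1\}^N$ with exactly $k$ ones, where $0<k<N$, and let $w=(1,0,\dots,0)$. Then $\log\E e^{\lambda S}=\ell_{k/N}(2\lambda)$ and $\|\tw\|_2^2=1/r$. So \eqref{eq:mgf} forces $C\geq r\,\theta(1-2k/N)$.
\end{example}

\begin{example}\label{ex:two}
Take the same $X$ with $k=\lfloor N/2\rfloor$, and let $w$ consist of $k$ ones and $N-k$ zeros. With probability $1/\binom Nk$ we have $S=t:=2k(N-k)/N$. For $2\leq N\leq6$, this probability exceeds $\exp\{-t^2/(2\|\tw\|_2^2)\}=e^{-t}$.
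\end{example}

\section{Main results}

\subsection{The optimal Hoeffding bound}
Our first result says that Example~\ref{ex:one} is the worst case. Define
\[C_N=\begin{cases}\dfrac N{N-1},&N\text{ even},\\[2ex]\dfrac2{(N-1)\log\frac{N+1}{N-1}},&N\text{ odd}.\end{cases}\]

\begin{theorem}\label{thm:H}
Let $X_1,\dots,X_N\in[-1,1]$ be exchangeable and let $w$ be fixed. For all $\lambda\in\R$,
\[\E e^{\lambda S}\leq\exp\left\{\tfrac{\lambda^2}2\,C_N\,\|\tw\|_2^2\right\}.\]
If $X\in\{\pm1\}^N$ and $\bar X$ equals a constant $\alpha\in(-1,1)$, then $C_N$ can be replaced by $r\,\theta(\alpha)$. Both constants are optimal, for every $N\geq2$ and every $1\leq n\leq N$.
\end{theorem}

We have $C_N=1+1/N+O(N^{-2})$, and $C_N<\Gamma_N$ for all $N\geq3$. For odd $N$, the optimal constant is strictly larger than the variance bound $(N+1)/N$.

By Markov's inequality, Theorem~\ref{thm:H} gives $S\leq\|\tw\|_2\sqrt{2C_N\log(1/\delta)}$ with probability at least $1-\delta$. Although $C_N$ is optimal for the MGF, it can be dropped from this tail bound.

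\begin{theorem}\label{thm:T}
Let $X_1,\dots,X_N\in[-1,1]$ be exchangeable, where $N\geq30$, and let $\tw\neq0$. For all $\delta\in(0,1)$,
\[\PP{S\geq\|\tw\|_2\sqrt{2\log(1/\delta)}}\leq\delta.\]
\end{theorem}

Example~\ref{ex:two} shows that this statement is false for $2\leq N\leq6$.

\subsection{A Bernstein bound with the exact variance}

\begin{theorem}\label{thm:B}
Let $X_1,\dots,X_N\in[-1,1]$ be exchangeable and let $w$ be fixed. For all $\lambda,c\in\R$,
\begin{equation}\label{eq:bennett}
\E\exp\left\{\lambda S-\frac{r\sigma_X^2}4\sum_{i=1}^N\phi\big(2|\lambda|\,|w_i-c|\big)\right\}\leq1.
\end{equation}
Consequently, if $w\neq c\one$, then for all $\delta\in(0,1)$,
\[\PP{S\geq\sigma_X\|w-c\one\|_2\sqrt{2r\log(1/\delta)}+\tfrac23\|w-c\one\|_\infty\log(1/\delta)}\leq\delta.\]
\end{theorem}

Taking $c=0$ improves \eqref{eq:oldbern} in three places. The additive term $4\epsilon_N$ disappears, the linear term is no longer inflated, and the remaining factor $1+\epsilon_N$ drops to $r$.

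Taking $c=\bar w$ puts the exact variance \eqref{eq:var} in the leading term. Letting $\lambda\to0$ shows that $r$ cannot be decreased in \eqref{eq:bennett} for any $N$. The function $\phi$ cannot be decreased uniformly in $N$ either. Indeed, for $\lambda>0$, Example~\ref{ex:one} with $k=1$ has $r\sigma_X^2/4=1/N$ and $\log\E e^{\lambda S}\sim\phi(2\lambda)/N$ as $N\to\infty$.

\subsection{Special cases}
\paragraph{The i.i.d.\ limit.} Apply Theorems~\ref{thm:H} and~\ref{thm:B} (with $c=0$) to the first $N$ terms of an i.i.d.\ sequence, keeping $w_1,\dots,w_n$ fixed. As $N\to\infty$, bounded convergence yields the classical Hoeffding, Bennett and Bernstein MGF bounds.

\paragraph{Nonnegative weights.} If all $w_i\geq0$, then $r\|\tw\|_2^2\leq\|w\|_2^2$ and $\|\tw\|_\infty\leq\|w\|_\infty$. So Theorem~\ref{thm:H}, and Theorem~\ref{thm:B} with $c=\bar w$, imply the i.i.d.\ bounds with no correction. \citet{barber} proved this for Hoeffding's inequality and asked about Bernstein's. This particular consequence also follows from the negative association of permutation distributions \citep{jp}.

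\paragraph{Unweighted sums.} If $w_1=\dots=w_n=1$, then $\|\tw\|_2^2=n(1-n/N)$. Theorem~\ref{thm:H} gives the variance proxy $n(N-n)/(N-1)$. For $N\geq30$ and $n<N$, Theorem~\ref{thm:T} gives
\begin{equation}\label{eq:serf}
\PP{\sum_{i=1}^n(X_i-\bar X)\geq t}\leq\exp\left\{-\frac{t^2}{2n(1-n/N)}\right\},\qquad t>0.
\end{equation}

\section{Related work}

\paragraph{Weighted sums.} The closest work is \citet{leekim}. They reduce \eqref{eq:mgf} to a question about hypergeometric distributions and then apply a martingale bound. We use their reduction (Lemma~\ref{lem:red}); our contribution to Theorem~\ref{thm:H} is the exact solution of the hypergeometric problem. They point out that the reduction does not directly apply to Bernstein bounds, and our proof of Theorem~\ref{thm:B} does not use it. The symmetrized martingale method of \citet{barber} has been extended to tensors and matrices by \citet{cb}, and to a Bennett form by \citet{freidling}.

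\paragraph{Sampling without replacement.} \citet{serfling} proved \eqref{eq:serf} with $1-(n-1)/N$ in place of $1-n/N$, and \citet{bm} refined this for $n>N/2$. The form with $1-n/N$ appears as a conjecture in \citet{gw}; see also \citet{ss}. We confirm it for $N\geq30$, while Example~\ref{ex:two} shows that it fails for $N\leq6$.

\paragraph{Permutation statistics.} Bernstein-type bounds for general sums $\sum_ia_{i\pi(i)}$ are known, but with larger constants; see, e.g., \citet{gi}. Our proof of Theorem~\ref{thm:B} removes one matched pair from a tilted random permutation and applies induction. This device is familiar from entropy bounds for permanents \citep{rad,bc}. The additional step here is to choose the removed index so that the fluctuation of the remaining variance costs nothing.

\section{Discussion}
The cost of exchangeability in the Hoeffding and Bernstein MGF bounds is essentially the factor $N/(N-1)$ already present in the variance. We leave three questions open. First, does Theorem~\ref{thm:T} hold for all $N\geq7$? We have not optimized the threshold $30$. Second, suppose that one draw from a fixed population has sub-Gaussian variance proxy $\tau^2$. Does every weighted sum then have proxy $r\tau^2\|\tw\|_2^2$? Theorem~\ref{thm:H} proves this for two-valued populations. Third, does Theorem~\ref{thm:B} have an analogue for $\sum_ia_{i\pi(i)}$ when the matrix $a$ has rank greater than one?

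\appendix

\section{Proofs of the Hoeffding bounds}
All weight vectors now have length $N$, so the letter $n$ is free for other uses. For a uniformly random permutation $\pi$, define
\[\Lambda(w,x)=\log\E\exp\Big\{\sum_{i=1}^N\tw_i\,\tx_{\pi(i)}\Big\}.\]
We condition on the multiset of values of $X$ and absorb $\lambda$ into $w$. It then suffices to bound $\Lambda(w,x)$ for fixed $x\in[-1,1]^N$.

\subsection{Reduction to the hypergeometric distribution}
Let $I$ be a uniformly random $k$-subset of $\{1,\dots,N\}$ and let $H=|I\cap\{1,\dots,m\}|$. Write
\[L_{N,m,k}(t)=\log\E e^{t(H-mk/N)}.\]
The next lemma and its proof are due to \citet{leekim}. We include the argument for completeness.

\begin{lemma}\label{lem:red}
Let $x\in\{\pm1\}^N$ have exactly $k$ ones, where $0<k<N$, and let $\tw\neq0$. Then there are $0<m<N$ and $t>0$ such that
\[\Lambda(w,x)\leq L_{N,m,k}(t)\quad\text{and}\quad\|\tw\|_2^2=\frac{m(N-m)}{4N}\,t^2.\]
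\end{lemma}
\begin{proof}
With $v=2\tw$, we have $e^{\Lambda(w,x)}=e_k(e^{v_1},\dots,e^{v_N})/\binom Nk$, where $e_k$ is the elementary symmetric polynomial. Maximize this over all $v$ with $\sum v_i=0$ and the given norm.

Suppose that a maximizer has three distinct coordinates $v_1,v_2,v_3$. Fix the other coordinates and the sum $v_1+v_2+v_3$. Up to an additive constant, the objective becomes $\sum_{i\leq3}(B_1e^{v_i}+B_2e^{-v_i})$, where $B_1,B_2\geq0$ are not both zero. By the Lagrange conditions, there is a function $G(v)=B_1e^v+B_2e^{-v}-\eta_1v-\eta_2v^2$ with $G'(v_i)=0$ for $i\leq3$.

The vector with entries $d_i=\prod_{j\leq3,\,j\neq i}(v_i-v_j)^{-1}$ is tangent to both constraints, so $\sum_{i\leq3}G''(v_i)d_i^2\leq0$. But this sum is the divided difference of $G'$ at the nodes $v_1,v_1,v_2,v_2,v_3,v_3$. It therefore equals $G^{(6)}(\xi)/5!>0$ for some $\xi$, a contradiction.

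Hence a maximizer takes just two values. These are $t(1-m/N)$, taken $m$ times, and $-tm/N$, for some $m$ and some $t>0$. The claim follows.
\end{proof}

\subsection{A recurrence and two estimates}
Fix $t=2s>0$. Let $\E_t$ denote expectation under the law of $I$ tilted by $e^{tH}$. Put
\[\mu=\E_tH,\qquad y=\mu-\frac{mk}N=L_{N,m,k}'(t),\qquad u=u_{N,m,k}(t)=\frac{N\,y}{m(N-m)},\]
with $u=0$ if $m\in\{0,N\}$. Then $y\geq0$, and $y'$ is the tilted variance of $H$.

The probabilities of $H$ are proportional to
\[a_h=\frac1{h!\,(m-h)!\,(k-h)!\,(N-m-k+h)!},\]
which we read as zero when an argument is negative. Let $f(t)=\sum_ha_he^{th}$. A subscript ``$-$'' will denote the same object for the parameters $(N-2,m-1,k-1)$. Both $(m-h)(k-h)a_h$ and $(h+1)(N-m-k+h+1)a_{h+1}$ are the coefficient of $e^{th}$ in $f_-$. This gives the classical identities
\begin{equation}\label{eq:mom}
\E_t[(m-H)(k-H)]=f_-/f,\qquad\E_t[H(N-m-k+H)]=e^tf_-/f.
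\end{equation}
The following lemma is a form of Gauss's contiguous relations.

\begin{lemma}\label{lem:rec}
Let $N\geq3$ and $0<m,k<N$. Set $p=k/N$, $q=1-p$, $\alpha=q-p$ and $\gamma=\frac{N-2m}{N-2}\in[-1,1]$. Then $u>0$ and
\begin{equation}\label{eq:rec}
\frac{r(1-\alpha^2)}u=2(\coth s-\alpha\gamma)-(1-\gamma^2)\,\frac{N-2}{N-1}\,u_-.
\end{equation}
\end{lemma}
\begin{proof}
Subtracting the identities \eqref{eq:mom} gives $Ny=(e^t-1)f_-/f>0$. Take logarithmic derivatives, and use $\frac{(m-1)(k-1)}{N-2}-\frac{mk}N=\frac{\alpha\gamma-1}2$:
\[\frac{y'}y=\frac{e^t}{e^t-1}+\mu_--\mu=\frac{\coth s+\alpha\gamma}2+y_--y.\]
The first identity in \eqref{eq:mom} now reads
\[\frac{Ny}2(\coth s-1)=(mq-y)\big((N-m)p-y\big)+y'.\]
Divide by $y$, substitute for $y'/y$, and use $mq+(N-m)p=\frac12(N-(N-2)\alpha\gamma)$. The result is
\[\frac{pq\,m(N-m)}y=\frac{N-1}2(\coth s-\alpha\gamma)-y_-.\]
Since $y_-=\frac{N-2}4(1-\gamma^2)u_-$, multiplying by $4/(N-1)$ gives \eqref{eq:rec}.
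\end{proof}

Because of \eqref{eq:rec}, a rough bound on $u_-$ yields a sharp bound on $u$. The next lemma supplies the rough bounds.

\begin{lemma}\label{lem:rough}
For $n\geq1$ and $0\leq m,k\leq n$, the quantity $u=u_{n,m,k}(2s)$ satisfies
\[u\leq1,\qquad u\leq\frac{n+2}n\tanh\frac s2,\qquad u\leq\frac{n+1}n\tanh\frac{2s}3.\]
\end{lemma}
\begin{proof}
We may assume $0<m,k<n$, since otherwise $u=0$. In particular $n\geq2$. Let $p_1=\mu/m$ and $p_2=(k-\mu)/(n-m)$ be the tilted inclusion probabilities in the two groups, and let $q_i=1-p_i$. Then $u=p_1-p_2\leq1$.

With $\nu=y'/(m(n-m))$, the identities \eqref{eq:mom} say that $p_1q_2+\nu=e^t(q_1p_2+\nu)$. The difference of $p_1q_2+\nu$ and $q_1p_2+\nu$ is $u$, so their sum is
\[u\coth s=u^2+p_1q_1+p_2q_2+2\nu.\]
Under the tilted law, any two inclusion indicators are nonpositively correlated. This is Newton's inequality $e_{k-2}e_k\leq e_{k-1}^2$, applied to the tilting factors of the other $n-2$ indices. Hence $y'\leq mp_1q_1$ and $y'\leq(n-m)p_2q_2$, so that
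\[n\nu=\frac{y'}m+\frac{y'}{n-m}\leq p_1q_1+p_2q_2\leq\frac{1-u^2}2.\]
Combining the last two displays gives
\[g(u):=n+2+(n-2)u^2-2nu\coth s\geq0.\]
The function $g$ is strictly decreasing on $[0,1]$. So any $u_0\geq0$ with $g(u_0)\leq0$ is an upper bound for $u$.

For $T=\tanh(s/2)$ we have $2\coth s=T+1/T$, whence $g(\frac{n+2}nT)=-\frac{4(n+2)}{n^2}T^2\leq0$.

For $\tau=\tanh(2s/3)$ and $\kappa=\cosh(2s/3)$, we have
\[2\tau\coth s-1-\tau^2=(1-\tau^2)\frac{\sinh(s/3)}{\sinh s}=\frac{1-\tau^2}{1+2\kappa}.\]
Together with $(n-2)(n+1)^2=n^3-3n-2$, this gives
\[\frac{g(\frac{n+1}n\tau)}{1-\tau^2}=\frac{2\kappa-n}{1+2\kappa}-\Big(\frac3n+\frac2{n^2}\Big)(\kappa^2-1).\]
This is nonpositive if $n\geq2\kappa$. If $2\leq n<2\kappa$, the first term is at most $\frac23(\kappa-1)$ and the subtracted term is at least $\frac32(\kappa-1)$, so it is again nonpositive.
\end{proof}

\begin{lemma}\label{lem:calc}
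For $z>0$ we have $(z\coth z)'\geq\tanh(2z/3)$. For $s>0$ and $|\gamma|\leq1$,
\[\coth s-\gamma\coth(\gamma s)\geq\tfrac12(1-\gamma^2)\tanh(2s/3),\]
where $\gamma\coth(\gamma s)$ means $1/s$ when $\gamma=0$.
\end{lemma}
\begin{proof}
Let $\rho(z)=(z\coth z)'$ and $v=2z/3$. The addition formulas give
\[\rho(z)-\tanh v=\frac{2\sinh v+\tanh v-3v}{2\sinh^2z}.\]
The numerator vanishes at $0$, and its derivative $2\cosh v+\cosh^{-2}v-3$ is nonnegative by the AM--GM inequality. This proves the first claim. By concavity of $\tanh$,
\[\coth s-\gamma\coth(\gamma s)=\int_{|\gamma|}^1\rho(\xi s)\,d\xi\geq\int_{|\gamma|}^1\xi\tanh(2s/3)\,d\xi.\qedhere\]
\end{proof}

\subsection{The MGF bound}
\begin{proof}[Proof of Theorem~\ref{thm:H}]
We first show that, for $0<m,k<N$ and $t>0$,
\begin{equation}\label{eq:hyp}
L_{N,m,k}(t)\leq\frac{m(N-m)}{N-1}\cdot\frac{\theta(1-2k/N)\,t^2}8.
\end{equation}
For $N=2$ this is \eqref{eq:ks}. For $N\geq3$, Lemma~\ref{lem:rough} with $n=N-2$ gives $\frac{N-2}{N-1}u_-\leq\tanh(2s/3)$. Lemmas~\ref{lem:rec} and~\ref{lem:calc} then yield
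\[\frac{r(1-\alpha^2)}u\geq2\big(\gamma\coth(\gamma s)-\alpha\gamma\big)>0.\]
Since $\ell_p'(t)=2pq/(\coth(t/2)-\alpha)$, this can be rewritten as
\[L_{N,m,k}'(t)\leq\frac{m(N-m)}{N-1}\cdot\frac{\ell_p'(\gamma t)}\gamma,\]
where the right side is understood as a limit if $\gamma=0$. Integrating gives $L_{N,m,k}(t)\leq\frac{m(N-m)}{N-1}\,\ell_p(\gamma t)/\gamma^2$, and \eqref{eq:ks} gives \eqref{eq:hyp}.

By Lemma~\ref{lem:red} and \eqref{eq:hyp}, every nonconstant $x\in\{\pm1\}^N$ satisfies
\[\Lambda(w,x)\leq\tfrac12\,r\,\theta(\bar x)\,\|\tw\|_2^2.\]
This is the claim for sign vectors. For constant $x$ we have $\Lambda=0$. Since $\Lambda(w,\cdot)$ is convex, its maximum over $[-1,1]^N$ is attained at a vertex. The smallest value of $|\bar x|$ at a vertex is $0$ for even $N$ and $1/N$ for odd $N$, and the corresponding value of $r\theta(\bar x)$ is $C_N$. Optimality follows from Example~\ref{ex:one}.
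\end{proof}

\subsection{The tail bound}
\begin{proof}[Proof of Theorem~\ref{thm:T}]
Let $b=0.275$. We first sharpen the MGF bound, and then use a different form of Markov's inequality in each range of $\delta$.

\emph{Step 1: a bound on $u$.} Let $0<m,k<N$, $T=\tanh(t/4)$ and $d=\frac1T-\frac T{N-1}$. We claim that $u\leq r/d$. Since $u\leq1$, we may assume $d\geq r$. Then $T^2\leq T\leq1/r$, so $dT=1-\frac{T^2}{N-1}\geq1/r$. Lemma~\ref{lem:rough} gives $\frac{N-2}{N-1}u_-\leq rT$. Hence, by \eqref{eq:rec},
\[\frac{r(1-\alpha^2)}u\geq d-2\alpha\gamma+rT\gamma^2\geq d-\frac{\alpha^2}{rT}\geq d(1-\alpha^2),\]
which proves the claim.

Put $\xi=t/4$, so that $\xi d\geq\xi\coth\xi-\frac1{29}\xi\tanh\xi$. For $\xi\leq1$, the bounds $\xi\coth\xi\geq1+\xi^2/3-\xi^4/45$ and $\tanh\xi\leq\xi$ give $\xi d\geq1+b\xi^2$. For $\xi\geq1$, the function $\xi\coth\xi-\xi/29$ increases by Lemma~\ref{lem:calc}, so $\xi d\geq\coth1-\frac1{29}\geq1+b$. Therefore
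\begin{equation}\label{eq:ubound}
u_{N,m,k}(t)\leq\frac{r\,t/4}{1+b\min\{t/4,1\}^2}.
\end{equation}

\emph{Step 2: a sharper MGF bound.} Let $z=\frac{m(N-m)}{4N}t^2$ and suppose that $z\leq N$. Since $m(N-m)\leq N^2/4$, we have $\min\{t/4,1\}^2\geq z/N$. Integrating \eqref{eq:ubound} and using $\log(1+a)\leq a/\sqrt{1+a}$ for $a\geq0$, we get
\[L_{N,m,k}(t)\leq rz\int_0^1\frac{v\,dv}{1+bv^2z/N}\leq\frac z2\cdot\frac r{\sqrt{1+bz/N}}\leq\frac z2+\frac z4\cdot\frac{N(r^2-1)-bz}{N+bz}.\]
The last step is $\sqrt a\leq(1+a)/2$ with $a=r^2/(1+bz/N)$. For $N\geq30$ we have $N(r^2-1)\leq2.105\leq7.7\,b$. So the final term is at most $bz(7.7-z)_+/120$, which is less than $0.034$.

Now normalize so that $\|\tw\|_2=1$. Apply Lemma~\ref{lem:red} to the weights $\sqrt z\,w$, and use convexity in $x$ as before. Since $e^a\leq1+1.02a$ on $[0,0.034]$, we obtain
\begin{equation}\label{eq:refined}
\E e^{\sqrt zS}\leq e^{z/2}\Big(1+\frac{z(7.7-z)_+}{425}\Big),\qquad0<z\leq N.
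\end{equation}

\emph{Step 3: the tail.} We must show that $\PP{S\geq\sqrt z}\leq e^{-z/2}$ for all $z>0$.

If $z>N$, the probability is zero, because $S\leq\|X\|_2\leq\sqrt N$. If $7.7\leq z\leq N$, the bound follows from \eqref{eq:refined} and Markov's inequality. If $z\leq2$, Cantelli's inequality and \eqref{eq:var} bound the probability by $(1+z/r)^{-1}$. This suffices, since $e^{z/2}\leq1+\frac{e-1}2z\leq1+z/r$.

Finally, let $2\leq z\leq7.7$. The function $\phi$ is nonnegative, it increases on $[0,\infty)$, and $\E S=0$. Thus
\[\PP{S\geq\sqrt z}\leq\frac{\E\,\phi(1+\sqrt zS)}{\phi(1+z)}=\frac{e\,\E e^{\sqrt zS}-2}{e^{1+z}-2-z}.\]
By \eqref{eq:refined}, this is at most $e^{-z/2}$ provided that
\[h_1(z):=\frac{z(7.7-z)e^{1+z/2}}{425}\ \leq\ h_2(z):=2-(2+z)e^{-z/2}.\]
The function $h_2$ is increasing. The function $h_1$ increases up to the positive root $z^*\approx6.19$ of $z^2-3.7z-15.4$, and decreases afterwards. So the following four comparisons cover $[2,3]$, $[3,4]$, $[4,5]$ and $[5,7.7]$:
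\begin{align*}
h_1(3)&<0.41<0.52<h_2(2),&h_1(4)&<0.71<0.88<h_2(3),\\
h_1(5)&<1.06<1.18<h_2(4),&h_1(z^*)&<1.33<1.42<h_2(5).\qedhere
\end{align*}
\end{proof}

\section{Proof of the Bernstein bound}
For $w\in\R^N$, define
\[\psi_w(t)=\log\frac1N\sum_{i=1}^Ne^{t\tw_i},\qquad K(w)=\sup_{0<|t|\leq1}\frac{\psi_w(t)}{t^2},\qquad A(w)=\min_{c\in\R}\sum_{i=1}^N\phi(|w_i-c|).\]
The proof is an induction on $N$. It relies on the following deterministic inequalities.

\begin{lemma}\label{lem:pot}
For $N\geq2$ and $w\in\R^N$,
\[A(w)\geq NK(w)\qquad\text{and}\qquad A(w)-\frac1N\sum_{i=1}^NA(w_{-i})\geq rK(w).\]
\end{lemma}
\begin{proof}
Write $A=A(w)$, $K=K(w)$ and $\Phi(v)=\phi(|v|)$. Then $\Phi'(v)=\operatorname{sgn}(v)(e^{|v|}-1)$ and $\Phi''(v)=e^{|v|}$.

All quantities in the lemma are translation invariant. We may therefore assume that the minimum defining $A$ is attained at $c=0$, so that $\sum_i\Phi'(w_i)=0$. We may also assume $w\neq0$. Let $a_i=e^{|w_i|}-1$, with average $\bar a$. Then $w$ has coordinates of both signs, and $\sum_{w_i<0}a_i=N\bar a/2$. For $a=e^v-1\geq0$, define
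\[\chi(a)=\sinh v-v=a-\log(1+a)-\frac{a^2}{2(1+a)},\qquad\text{so that}\quad\chi'(a)=\frac{a^2}{2(1+a)^2}.\]
Thus $\chi$ is convex, $\chi(0)=0$, and $\chi(\beta a)\geq\beta^3\chi(a)$ for $0\leq\beta\leq1$.

\emph{Step 1: the gap between $A$ and $NK$.} The inequality $\log y\leq y-1$ gives $N\psi_w(t)\leq\sum_i\phi(tw_i)$. The function
\[t\mapsto\phi(tw_i)/t^2=w_i^2\int_0^1(1-v)e^{vtw_i}\,dv\]
is convex, so $NK\leq\max_\pm\sum_i\phi(\pm w_i)$. After replacing $w$ by $-w$ if necessary, we have $NK\leq\sum_i\phi(w_i)$.

At most $N-1$ coordinates are negative. By Jensen's inequality,
\[A-NK\geq2\sum_{w_i<0}\chi(a_i)\geq2(N-1)\,\chi\Big(\frac{r\bar a}2\Big)\geq\frac{N^2}{4(N-1)}\,r\chi(\bar a).\]
Since $N^2\geq4(N-1)$, we conclude that
\begin{equation}\label{eq:gap}
A-NK\geq r\chi(\bar a)\geq0.
\end{equation}
This proves the first claim.

\emph{Step 2: deleting a coordinate.} Let $T=N-1+N\bar a$, so that $\sum_{j\neq i}\Phi''(w_j)=T-a_i$. Taylor's formula gives $\Phi(v+h)\leq\Phi(v)+\Phi'(v)h+\Phi''(v)\phi(|h|)$. Shift every coordinate of $w_{-i}$ by $h\operatorname{sgn}(w_i)$, where $h\geq0$. This shows that
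\[A(w_{-i})\leq A-\Phi(w_i)-ha_i+(T-a_i)\phi(h).\]
Choosing $e^h=T/(T-a_i)$ gives
\begin{equation}\label{eq:del}
A-A(w_{-i})\geq\Phi(w_i)+G(a_i),\qquad G(a):=-T\log(1-a/T)-a.
\end{equation}
On $[0,T)$, let $F(a)=a-\log(1+a)-(N-1)G(a)$. Then $F(0)=0$ and
\[F'(a)=\frac{Na(\bar a-a)}{(1+a)(T-a)}.\]
So $F$ is maximized at $\bar a$. For $a\leq\bar a$ we have $T-a\geq(N-1)(1+\bar a)$. Therefore
\[\max F\leq r\int_0^{\bar a}\frac{a(\bar a-a)}{(1+a)(1+\bar a)}\,da=r\chi(\bar a).\]
Since $\Phi(w_i)=a_i-\log(1+a_i)$, it follows that $G(a_i)\geq(\Phi(w_i)-r\chi(\bar a))/(N-1)$. Insert this into \eqref{eq:del}, average over $i$, and apply \eqref{eq:gap}:
\[A-\frac1N\sum_iA(w_{-i})\geq\frac{A-r\chi(\bar a)}{N-1}\geq rK.\qedhere\]
\end{proof}

\begin{proposition}\label{prop:key}
Let $N\geq2$ and $w,x\in\R^N$, with $\max_jx_j-\min_jx_j\leq1$. Then
\[\Lambda(w,x)\leq\frac{\|\tx\|_2^2}{N-1}\,A(w).\]
\end{proposition}
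\begin{proof}
Write $\Lambda=\Lambda(w,x)$, $A=A(w)$, $K=K(w)$ and $Q=\|\tx\|_2^2$. We may assume $Q>0$. The number $r\tx_j$ is the difference between $x_j$ and the average of $x_{-j}$, so $|r\tx_j|\leq1$.

If $N=2$, then $\Lambda=\psi_w(2\tx_1)\leq2KQ\leq AQ$ by Lemma~\ref{lem:pot}. Now let $N\geq3$, and assume the result for $N-1$.

Tilt the law of $\pi$ by $\exp\{\sum_i\tw_i\tx_{\pi(i)}\}$, and let $P_{ij}$ be the tilted probability that $\pi(i)=j$. The matrix $P$ is positive and doubly stochastic. Under the uniform law, the conditional mean of $\sum_l\tw_l\tx_{\pi(l)}$ given $\pi(i)=j$ is $r\tw_i\tx_j$. Hence, for every $i$ and $j$,
\[\Lambda=r\tw_i\tx_j-\log(NP_{ij})+\Lambda(w_{-i},x_{-j}).\]
Fix $j$ and average over $i$ with the weights $P_{ij}$. By Jensen's inequality,
\[\Lambda\leq\psi_w(r\tx_j)+\sum_iP_{ij}\,\Lambda(w_{-i},x_{-j}).\]

Let $\omega_j=r\tx_j^2/Q$. The centered version of $x_{-j}$ has squared norm $(1-\omega_j)Q$. So $\omega_j\in[0,1]$, and the $\omega_j$ have average $1/(N-1)$. The definition of $K$ and the induction hypothesis give, for every $j$,
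\begin{equation}\label{eq:step}
\frac\Lambda Q\leq\omega_j\,rK+(1-\omega_j)\,b_j,\qquad b_j:=\frac1{N-2}\sum_iP_{ij}A(w_{-i}).
\end{equation}

Suppose for contradiction that $\Lambda/Q>A/(N-1)$. Put $\Delta=A/(N-1)-rK$, which is nonnegative by Lemma~\ref{lem:pot}. Then \eqref{eq:step} gives $(1-\omega_j)(b_j-rK)>\Delta$. Thus $\omega_j<1$ and $b_j-rK>\Delta/(1-\omega_j)$ for every $j$.

Average over $j$. Since the rows of $P$ sum to one and $\omega\mapsto1/(1-\omega)$ is convex,
\[\frac1{N-2}\cdot\frac1N\sum_iA(w_{-i})-rK>\frac{N-1}{N-2}\,\Delta.\]
This rearranges to $A-\frac1N\sum_iA(w_{-i})<rK$, contradicting Lemma~\ref{lem:pot}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Condition on the multiset of values of $X$, and let $x$ list these values. Proposition~\ref{prop:key} gives
\[\Lambda(\lambda w,x)=\Lambda(2\lambda w,x/2)\leq\frac{r\sigma_x^2}4\sum_{i=1}^N\phi\big(2|\lambda|\,|w_i-c|\big),\]
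which implies \eqref{eq:bennett}.

For $0\leq v<3$ we have $\phi(v)\leq v^2/(2(1-v/3))$. So the conditional log-MGF of $S$ is at most $\lambda^2V/(2(1-B\lambda))$ for $0\leq\lambda<1/B$, where
\[V=r\sigma_x^2\|w-c\one\|_2^2,\qquad B=\tfrac23\|w-c\one\|_\infty.\]
Such a bound implies $\PP{S\geq\sqrt{2V\log(1/\delta)}+B\log(1/\delta)}\leq\delta$ \citep[Section~2.4]{blm}. Averaging over the multiset completes the proof.
\end{proof}

\end{document}
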